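\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}\newcommand{\cP}{\mathcal P}\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}\newcommand{\cG}{\mathcal G}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}\newcommand{\pH}{{}^{p}\mathcal H}
\newcommand{\fM}{\mathfrak M}\newcommand{\fX}{\mathfrak X}
\newcommand{\bM}{\overline{\mathfrak M}}\newcommand{\bK}{\overline K}
\newcommand{\sS}{\mathsf S}\newcommand{\sv}{\mathsf v}\newcommand{\se}{\mathsf e}
\newcommand{\git}{/\!\!/}\newcommand{\hb}{H^{\bullet}}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\Tors}{Tors}
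\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Integral intersection cohomology of moduli spaces]{Parabolic bundles and the integral intersection cohomology of moduli spaces of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H60, 14D20; Secondary 55N33, 32S60}

\begin{document}
\begin{abstract}
The rational intersection cohomology of the moduli space of semistable bundles of rank $r$ and degree $d$ on a curve is governed by the Decomposition Theorem. Felisetti, Szenes and Trapeznikova made this theorem explicit, in degree $0$, for the projection from a parabolic moduli space. We prove their description of the supports, fibers and local systems in every degree, over $\Z$ and over every field. The perverse cohomology sheaves of the direct image are always the expected sums of IC-sheaves, while the direct image itself splits if and only if $n!$ is invertible, where $n=\gcd(r,d)$. We deduce that the integral intersection cohomology satisfies Poincar\'e duality, and that its torsion has exponent exactly $n$ unless the genus and the rank both equal $2$. In prime rank we compute the groups completely.
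\end{abstract}
\maketitle
\tableofcontents

\section{Introduction: intersection cohomology with integer coefficients}

Fix a smooth complex projective curve $C$ of genus $g\ge2$. Let $\M$ be the moduli space of semistable bundles of rank $r$ and degree $d$ on $C$, and put $n=\gcd(r,d)$. For $n=1$ this space is smooth, and Atiyah and Bott \cite{AB} proved that its integral cohomology has no torsion. For $n>1$ it is singular, unless $g=r=2$, and one studies its intersection cohomology instead.

With rational coefficients the subject is well developed. Kirwan \cite{K} found the intersection Betti numbers in rank $2$, and Mozgovoy and Reineke \cite{MR} found them in all ranks and degrees (see also \cite{Me}). Their formula comes from a decomposition of sheaves, which is now known for a large class of stacks \cite{BDIKP,HK}. For $d=0$, Felisetti, Szenes and Trapeznikova \cite{FST} described the Decomposition Theorem for the map
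\[\pi\colon\cP\to\M\]
from the moduli space of bundles with a marked line in one fiber. They showed that only the strata of bundles without repeated summands are supports, and over these strata they computed the cohomology rings of the fibers and the local systems.

All these proofs need coefficients of characteristic zero. Over $\Z$ the Decomposition Theorem is false in general, and so is Poincar\'e duality \cite{GS}. Torsion can also be large: for Schubert varieties the local torsion primes grow exponentially with the rank \cite{W}.

In this paper we determine what becomes of the main theorem of \cite{FST} over any principal ideal domain $\Lambda$, in any degree. The description of the perverse cohomology sheaves of $R\pi_*\Lambda$ needs no restriction on $\Lambda$, and the presentation of the cohomology rings extends to all fibers. The one statement that depends on $\Lambda$ is the splitting of the complex, which holds exactly when $n!$ is invertible.

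This yields an analog of the Atiyah--Bott theorem for singular moduli spaces. The groups $IH^\bullet(\M,\Z)$ satisfy Poincar\'e duality, and their torsion has exponent exactly $n$, except for $g=r=2$. When $r$ is prime we give a closed formula for the torsion. For composite $r$ we do not determine the number of torsion summands; Remark \ref{rem:limit} explains the obstacle.

We use neither the Decomposition Theorem nor Hodge theory. Their place is taken by the vanishing cycles of an invariant quadratic form, a tool used in characteristic zero in \cite{BDIKP}. For the map $\pi$ these vanishing cycles are the cohomology of a product of Grassmannians, and so have the same size in every characteristic. Several other ingredients are borrowed. The towers and the class $w_\rho$ are from \cite{FST}, and the use of intersection forms with modular coefficients follows \cite{JMW}. Framings and Hall products are used as in \cite{MR,DM}. The comparison with equivariant cohomology in prime rank is modeled on Kiem's rational theory \cite{Ki}.

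The sections are arranged as follows.
\begin{itemize}
\item In \S\ref{s:main} we state the results, and in \S\ref{s:two} we spell them out in rank $2$.
\item In \S\ref{s:local} and \S\ref{s:fibers} we describe $\pi$ locally and compute the cohomology of its fibers.
\item In \S\ref{s:ab} and \S\ref{s:nab} we find the perverse cohomology sheaves, and in \S\ref{s:split} we decide when the complex splits.
\item The global consequences are derived in \S\ref{s:global} and \S\ref{s:prime}.
\end{itemize}

\section{Integral IC-sheaves and statement of the main results}\label{s:main}

\subsection{IC-sheaves over a principal ideal domain}
Coefficients lie in a principal ideal domain $\Lambda$, possibly a field. A \emph{residue field} of $\Lambda$ is a quotient $\F$ by a maximal ideal. The cohomology of a quotient stack means equivariant cohomology.

We use the middle perversity of \cite{BBD}. Let $K$ be a constructible complex which is perverse on an open union of strata $U$. It is the \emph{intermediate extension} of $K|_U$ if, for every stratum $\iota\colon S\hookrightarrow X$ outside $U$,
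\begin{equation}\label{eq:strict}
\cH^j\iota^*K=0\ \text{ for } j\ge-\dim S,\qquad \cH^j\iota^!K=0\ \text{ for } j\le-\dim S.
\end{equation}
Equivalently, $K$ is perverse and has no nonzero subobject or quotient supported off $U$. Intermediate extension is fully faithful and commutes with finite direct images.

We write $IC(\overline S,\cL)$ for the intermediate extension of $\cL[\dim S]$. There are no nonzero maps between such sheaves with different irreducible supports. We set $I_X=IC(X,\Lambda)[-\dim X]$, so that $IH^j(X,\Lambda)=H^j(X,I_X)$ \cite{GM}.

\begin{lemma}\label{l:reduce}
If $K\otimes^L\F$ satisfies \eqref{eq:strict} for every residue field $\F$, then so does $K$.
\end{lemma}
\begin{proof}
For a complex $A$ of $\Lambda$-modules, $H^j(A)\otimes\F$ embeds in $H^j(A\otimes^L\F)$. A finitely generated module whose reductions all vanish is zero.
\end{proof}

For a perverse sheaf $P$, put $A_S(P)=\cH^{-\dim S}\iota^!P$ and $B_S(P)=\cH^{-\dim S}\iota^*P$. Near $S$, these are the largest subobject and the largest quotient of $P$ supported on $S$. If $P=\pH^{i}K$ and $j=i-\dim S$, the natural map $\cH^j\iota^!K\to\cH^j\iota^*K$ factors functorially as
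\begin{equation}\label{eq:factor}
\cH^j\iota^!K\to A_S(P)\to B_S(P)\to\cH^j\iota^*K .
\end{equation}
Indeed, $K'={}^p\tau_{\le i}K$ satisfies $\cH^j\iota^!K'=\cH^j\iota^!K$ and $\cH^j\iota^*K'=B_S(P)$.

\subsection{Summary of the main results}
Write $(r,d)=n(r_0,d_0)$. The semistable bundles of slope $d/r$ form an abelian category whose simple objects are the stable bundles. Subobjects are always taken in this category, and an object of rank $mr_0$ is said to have \emph{size} $m$. Let $\nu\colon\fM_m\to\M_m$ be the map from the stack of objects of size $m$ to their moduli space. We drop the index when $m=n$, and put $\delta=\dim\M=(g-1)r^2+1$.

Fix $p\in C$ and $N\ge1$, and set $\omega(W)=W_p^{\oplus N}$. A vector $v\in\omega(W)$ \emph{generates} $W$ if it lies in $\omega(W')$ for no proper subobject $W'$. Let $\cP$ be the moduli space of pairs $(W,v)$ with $W$ of size $n$ generated by $v$, and let $\pi\colon\cP\to\M$ forget $v$. Rescaling $v$ does not change the isomorphism class of the pair, so for $N=1$ and $d=0$ this is the map of \cite{FST}.

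We stratify $\M$ by the sizes and multiplicities of the stable summands of a polystable bundle. A stratum is \emph{abelian} if all multiplicities equal $1$. The abelian strata $M_\rho$ are indexed by the partitions $\rho=[n_1,\dots,n_k]$ of $n$. The direct sum map
\[\gamma_\rho\colon\M_{n_1}\times\dots\times\M_{n_k}\to\overline M_\rho\]
is finite, and over $M_\rho$ it is a connected Galois cover whose group $\Aut(\rho)$ permutes equal parts. Put $r_i=n_ir_0$ and
\[d(\rho)=(g-1)\sum_{i<j}r_ir_j,\qquad w_\rho=\prod_{i<j}(x_i-x_j)^{(g-1)r_ir_j},\qquad
L_\rho=\bigoplus_{0\le a_i<Nr_i}\Lambda\,w_\rho x^a\subset\Lambda[x_1,\dots,x_k],\]
where $\deg x_i=2$. The $\Aut(\rho)$-module $L_\rho$ defines a graded local system $\cL_\rho=\bigoplus_j\cL_\rho^j$ on $M_\rho$.

Now write an arbitrary polystable bundle as $V=V_1\oplus\dots\oplus V_k$, with $V_i$ stable of rank $r_i$ and with repetitions allowed. Let $\Sigma_V$ be the group permuting isomorphic summands. Let $\mathcal I_V\subset\Z[x_1,\dots,x_k]$ be the ideal generated by
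\[\phi_A=\prod_{i\in A}x_i^{Nr_i}\prod_{i\in A,\ j\notin A}(x_i-x_j)^{\dim\Ext^1(V_j,V_i)},\qquad\emptyset\ne A\subset\{1,\dots,k\}.\]
Let $\partial_V(y)$ be the quotient of $\sum_{\sigma\in\Sigma_V}\sgn(\sigma)\sigma(y)$ by $\prod_{i<j,\,V_i\cong V_j}(x_i-x_j)$. For abelian $V$, the operator $\partial_V$ is the identity.

\begin{theorem}\label{t:main}
Let $r$, $d$, $N$ and $\Lambda$ be arbitrary.
\begin{enumerate}[(i)]
\item For every $i$,
\[\pH^i(R\pi_*\Lambda)\cong\bigoplus_{\rho\vdash n}IC\bigl(\overline M_\rho,\cL_\rho^{\,i-\dim M_\rho}\bigr).\]
Moreover, $IC(\overline M_\rho,\cL^j_\rho)\otimes^L\F\cong IC(\overline M_\rho,\cL^j_\rho\otimes\F)$ for every residue field $\F$.
\item For every $V\in\M$, the fiber $F_V=\pi^{-1}(V)$ has torsion-free cohomology, and
\[\hb(F_V,\Z)\cong\Z[x_1,\dots,x_k]^{\Sigma_V}/\partial_V(\mathcal I_V).\]
\item For $V\in M_\rho$, the module $L_\rho$ maps isomorphically onto the ideal of $\hb(F_V,\Lambda)$ generated by $w_\rho$. This ideal is the kernel of restriction from $\pi^{-1}(B)$ to $\pi^{-1}(B\setminus M_\rho)$, for a small neighborhood $B$ of $V$.
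\item The complex $R\pi_*\Lambda$ is the direct sum of its shifted perverse cohomology sheaves if and only if $n!$ is invertible in $\Lambda$.
\end{enumerate}
\end{theorem}

The main theorem of \cite{FST} is the case $\Lambda=\Q$, $d=0$, $N=1$, with $V$ abelian in (ii). Letting $N$ grow gives an integral form of the decomposition of \cite{MR,BDIKP} for the stack $\fM$ (Corollary \ref{c:stack}).

\begin{theorem}\label{t:global}
\begin{enumerate}[(i)]
\item The sheaf $IC(\M,\Z)$ is Verdier self-dual. Hence the groups $IH^j=IH^j(\M,\Z)$ carry perfect pairings
\[IH^j/\Tors\times IH^{2\delta-j}/\Tors\to\Z,\qquad\Tors IH^j\times\Tors IH^{2\delta+1-j}\to\Q/\Z.\]
\item The torsion of $IH^\bullet$ is killed by $n$. If $(g,r)\ne(2,2)$, then $IH^3$ contains an element of order $n$. If $(g,r)=(2,2)$, there is no torsion.
\end{enumerate}
\end{theorem}

Thus, for $(g,r)\neq(2,2)$, the formulas of \cite{MR,FST} give the intersection Betti numbers in characteristic $\ell$ if and only if $\ell\nmid n$. This includes primes $\ell<n$, for which $R\pi_*\F_\ell$ does not split. In prime rank, up to tensoring by a line bundle, the only case with $n>1$ is $d=0$. There the following result completes the calculation.

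\begin{theorem}\label{t:prime}
Let $r=\ell$ be prime and $d=0$. The torsion of $IH^\bullet(\M,\Z)$ is an $\F_\ell$-vector space with Hilbert series $T(t)+t^{2\delta+1}T(t^{-1})$, where
\[T(t)=\sum_{\substack{j,a\ge0\\ j+2a\le g-2}}\binom{2g}{j}\,t^{\ell^2j+2\ell(\ell-1)a}
\left[(1+t^3)\,\frac{1-t^{(\ell^2-1)(g-1-j-2a)}}{1-t^{2\ell+2}}-1\right].\]
\end{theorem}

\subsection{Roadmap for the proofs}
To each $V\in\M$ we attach an exact functor $\Phi_V$, and we compute its value on $\pH^i(R\pi_*\Lambda)$. At an abelian point, two opposite towers in $F_V$ split off a summand $L_\rho$ that accounts for all of $\Phi_V$. At a non-abelian point, the summands already found account for all of $\Phi_V$, so no further support can occur. The global results follow by comparing $I_\M$, the lowest perverse piece of the direct image, with $\cP$ and with the stack.

\section{The case of rank 2}\label{s:two}
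Take $r=2$, $d=0$ and $N=1$. Then $R\pi_*\Z$ has three perverse cohomology sheaves. The outer two are $IC(\M,\Z)$. The middle one is the IC-sheaf of $\sgn^{g-1}$ on the symmetric square of the Jacobian. Over a sum of two distinct line bundles,
\[\hb(F_V,\Z)=\Z[x_1,x_2]/(x_1x_2,x_1^g,x_2^g),\qquad w_{[1,1]}=x_1^{g-1}+(-x_2)^{g-1}.\]
In degree $2g-2$ the monodromy acts by the regular representation of $\Sigma_2$. The line spanned by $w_{[1,1]}$ has a complement, but it has an invariant complement only once $2$ is inverted. This is the obstruction in Theorem \ref{t:main}(iv).

Theorem \ref{t:prime} supplements Kirwan's Betti numbers by
\[T(t)=\sum_{c\ge1,\ j+2a+c\le g-2}\binom{2g}{j}t^{4j+4a+3c}.\]
For $g=3$ the torsion consists of one copy of $\Z/2$ in each of the degrees $3$ and $16$. For $g=4$ its Hilbert series is $t^3+t^6+8t^7+8t^{20}+t^{21}+t^{24}$.

\section{Moduli spaces and the local model of the projection map}\label{s:local}
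Let $V=\bigoplus_aU_a\otimes\C^{m_a}$ with the $U_a$ stable and distinct. Put $G=\Aut V=\prod_a\mathrm{GL}_{m_a}$ and $E=\Ext^1(V,V)$. Then $E$ is the space of representations, of dimension vector $(m_a)$, of the quiver with
\[\dim\Ext^1(U_a,U_b)=(g-1)\rk U_a\rk U_b+\dim\Hom(U_a,U_b)\]
arrows from $a$ to $b$. This number is symmetric in $a$ and $b$.

For a representation on vector spaces $(M_a)$, put $\omega=\bigoplus\omega(U_a)\otimes M_a$ and define generating vectors as before. Let $X_V$ be the quotient by $G$ of the set of $(e,v)\in E\times\omega(V)$ such that $v$ generates $e$. The action is free, and $X_V$ is smooth and projective over $E\git G$ \cite{ER}. The following description is standard (cf.\ \cite{L,MR}).

\begin{proposition}\label{p:model}
Over analytic neighborhoods of $V$ and $0$, the maps $\cP\to\fM\to\M$ are isomorphic to $X_V\to[E/G]\to E\git G$. The isomorphism induces the identity on $G$ and $E$, and it matches filtrations by subobjects, also in families.
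\end{proposition}
\begin{proof}
Luna's slice theorem gives a smooth affine $G$-variety $R$ with a fixed point whose tangent space is $E$. It also gives \'etale maps $\M\leftarrow R\git G\to E\git G$, along which both stacks pull back to $[R/G]$. Since $G$ is reductive, the equivariant bundle $\omega$ on $R$ becomes isomorphic to $R\times\omega(V)$ after shrinking $R\git G$.

By the Rees construction, a filtered object of either stack is a map from $[\C/\C^*]$ to the stack. Such a map is constant in the moduli space. So filtered objects correspond, together with the filtrations they induce on $\omega$. Hence generating vectors correspond too.
\end{proof}

In particular $\cP$ is smooth and $\pi$ is proper, with fiber $\PP^{Nr-1}$ over stable points. The stratum through $V$ corresponds to $E^G$. This subspace consists of loops acting by scalars, so it splits off as a factor of $X_V\to E\git G$, compatibly with the strata. Thus the stratification and $\pi$ are locally trivial along every stratum. It follows that $R\pi_*\Lambda$ is constructible for this stratification, and so are the truncations, kernels and intermediate extensions formed from it below.

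A decomposition $V=V_1\oplus\dots\oplus V_k$ into stable bundles gives a maximal torus $T=(\C^*)^k\subset G$ with Weyl group $\Sigma_V$, and $\hb(BT)=\Lambda[x_1,\dots,x_k]$. Rescaling $E$ shows that $\hb(F_V)=\hb(X_V)$, and that restriction to $BG$ identifies the stalk of $R\nu_*\Lambda$ at $V$ with $\hb(BG)$. We obtain a canonical map
\begin{equation}\label{eq:kirwan}
\Lambda[x_1,\dots,x_k]^{\Sigma_V}=\hb(BG)\to\hb(F_V).
\end{equation}
Along $M_\rho$ this is a map of local systems, and the monodromy permutes the $x_i$ as it permutes the $V_i$.

\section{The cohomology of the fibers of the map $\pi$}\label{s:fibers}
We apply the method of Atiyah and Bott. For framed quiver moduli, compare the cell decompositions of \cite{ER} and the rational presentations of \cite{Fz}.

\begin{proposition}\label{p:free}
The groups $\hb(\cP,\Z)$ and $\hb(X_V,\Z)$ are torsion-free, and \eqref{eq:kirwan} is onto.
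\end{proposition}
\begin{proof}
We treat bundles and quiver representations together. Let $\fX_c$ be the stack of objects of class $c$, meaning size or dimension vector, and let $\cP_c$ be the space of such objects with a generating vector. The Poincar\'e series of $\fX_c$ is the same over all fields. This is clear for quivers, and for bundles it follows from \cite[Theorems 2.15 and 7.14]{AB}.

Stratify the total space of $\omega$ over $\fX_c$ by the class $c'$ of the subobject $W'$ generated by $v$. Put $W''=W/W'$ and $c''=c-c'$. The open stratum is $\cP_c$. Evaluation at $v$ embeds $\Hom(W',W'')$ in $\omega(W'')$, so $W'$ is unique also to first order. The stratum $\mathfrak S_{c'}$ is therefore the stack of extensions over $\cP_{c'}\times\fX_{c''}$. It is smooth and has the cohomology of this product.

The normal bundle of $\mathfrak S_{c'}$ has class $\omega(W'')-R\Hom(W',W'')$, on which the scalar automorphisms of $W''$ act with weight one. Pullback along the twisting map $B\C^*\times\fX_{c''}\to\fX_{c''}$ is injective, and it turns the Euler class into a monic polynomial in the generator of $H^2(B\C^*)$. So the Euler class is not a zero divisor over any field. The Gysin sequences are then short exact, and
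\[P_t(\fX_c)=\sum_{c'}t^{2\operatorname{codim}\mathfrak S_{c'}}P_t(\cP_{c'})P_t(\fX_{c''}).\]
By induction $P_t(\cP_c)$ does not depend on the field, so there is no torsion. The restriction $\hb(\fX_c,\Z)\to\hb(\cP_c,\Z)$ is onto because it is onto modulo every prime.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(ii)]
It remains to find the kernel of \eqref{eq:kirwan}. Let $H_A\subset E\times\omega(V)$ be the linear subspace on which the coordinate lines indexed by $j\notin A$ span a subrepresentation containing $v$. Its $T$-equivariant class is $\phi_A$.

Let $G_A$ be the parabolic subgroup preserving that coordinate subspace, and choose a Borel subgroup $B$ with $T\subset B\subset G_A$. By the localization formula, direct image along $G\times_BH_A\to E\times\omega(V)$ sends $y\in\Z[x]$ to $\pm\partial_V(y\phi_A)$. These classes vanish on $X_V$.

Conversely, every stratum $\mathfrak S_{c'}$ with $c'\ne c$ comes from some $A$, and the proper map $G\times_{G_A}H_A\to E\times\omega(V)$ is an isomorphism over it. The rest of the image lies in strata with smaller $W'$. The direct image $\hb(BB)\to\hb(BG_A)$ is onto, since it is that of a flag bundle. The restriction $\hb(BG_A)\to\hb(\mathfrak S_{c'})$ is onto by Proposition \ref{p:free}. Induction over the strata shows that our direct images span the cohomology with supports in the complement of $X_V$. Hence they span the kernel.
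\end{proof}

\section{Vanishing cycles and the calculation of the local systems}\label{s:ab}
In this section and the next, $K=R\pi_*\Lambda$ and $P^i=\pH^iK$.

\subsection{The functors $\Phi_V$}
Since the quiver is symmetric, trace pairings give a nondegenerate $G$-invariant quadratic form $q$ on $E$. It descends to a function $f$ on a neighborhood of $V$ in $\M$. Let $\varphi_f$ be the vanishing cycle functor, shifted so as to be exact for the perverse $t$-structure. This exactness holds over $\Lambda$ \cite[Corollary 10.3.13]{KS}. Put
\[Z_V=\prod_a\mathrm{Gr}\bigl(m_a,\omega(U_a)\bigr).\]
This is the locus $e=0$ in $X_V$, and it may be empty.

\begin{proposition}\label{p:morse}
The perverse sheaf $\varphi_fP^i$ is supported at $V$, where it is the free module $H^{i-\dim E}(Z_V,\Lambda)$.
\end{proposition}
\begin{proof}
The function $f\circ\pi$ lifts to $q(e)$ on an open subset of $E\times\omega(V)$. Its critical locus is thus $Z_V$, and it is nondegenerate in the $\dim E$ normal directions. So $\varphi_{f\circ\pi}\Lambda$ is a rank-one local system on $Z_V$ in degree $\dim E$. It is trivial because Grassmannians are simply connected. Now use that vanishing cycles commute with proper direct image and with $\pH^i$.
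\end{proof}

If $P$ is a subquotient of $P^i$ near $V$, then $\varphi_fP$ is again a module placed at $V$. We denote it by $\Phi_V(P)$. It is exact in $P$.

\begin{lemma}\label{l:detect}
Let $S$ be the stratum through $V$. If $P=\cL[\dim S]$ near $V$ for a local system $\cL$ on $S$, then $\Phi_V(P)\cong\cL_V$. A nonzero constructible subquotient $P$ of $P^i$ has $\Phi_V(P)\ne0$ at some point $V$ of its support.
\end{lemma}
\begin{proof}
The restriction of $f$ to $S$ is the nondegenerate form $q|_{E^G}$, which gives the first claim. For the second, apply the first to a stratum that is open in the support.
\end{proof}

\subsection{Opposite towers}
Let $V\in S=M_\rho$, so that $G=T$. Write
\[E=E^T\oplus E^+\oplus E^-,\qquad E^+=\bigoplus_{i<j}\Ext^1(V_i,V_j),\quad E^-=\bigoplus_{i<j}\Ext^1(V_j,V_i),\]
and correspondingly $X_V=E^T\times X'$. Let $\cT^\pm\subset X'$ be the submanifold on which the $E^\mp$-component vanishes. Invariant functions are constant on $E^\pm$, so $\cT^\pm$ lies in $F_V$ and is compact. The class of $\cT^+$ is $w_\rho$. The two submanifolds meet transversally along $Z_V=\prod_i\PP^{Nr_i-1}$, on which the $x_i$ are the hyperplane classes.

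\begin{proposition}\label{p:abelian}
Part (iii) of Theorem \ref{t:main} holds, and the decomposition in part (i) holds over the open set $U=\bigsqcup_\rho M_\rho$.
\end{proposition}
\begin{proof}
Put $a_i^*=Nr_i-1-a_i$, and define
\begin{align*}
\lambda_+&\colon L_\rho\to\hb_{F_V}(X'),& w_\rho x^a&\mapsto x^a[\cT^+],\\
\lambda_-&\colon\hb(F_V)\to L_\rho,& y&\mapsto\sum_a\Bigl(\int_{\cT^-}y\,x^{a^*}\Bigr)w_\rho x^a.
\end{align*}
On the slice $(E^+\oplus E^-)\git T$, these give morphisms from the skyscraper $L_\rho$ to the direct image of $\Lambda_{X'}$ and back. Their composition is the identity, because
\[\int_{\cT^-}[\cT^+]\,x^{b+a^*}=\int_{Z_V}x^{b+a^*}=\begin{cases}1&\text{if }a=b,\\0&\text{otherwise.}\end{cases}\]
Hence, near $V$, we have $K\cong L_S\oplus K'$, where $L_S$ is the constant sheaf on $S$ with stalk $L_\rho$.

Since $\dim E=\dim S+2d(\rho)$, the free module $\Phi_V(P^i)$ has the same rank as its summand $L_\rho^{i-\dim S}$. So $\Phi_V(\pH^iK')=0$. By Lemma \ref{l:detect}, both $A_S$ and $B_S$ vanish on $\pH^iK'$.

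Now consider \eqref{eq:factor} for $K$. The first map is onto, the second is bijective, and the third embeds $L_\rho^j$ in $H^j(F_V)$ by \eqref{eq:kirwan}. The image of the composite is the kernel of the restriction in (iii), and so it is an ideal. It contains $w_\rho$ and consists of multiples of $w_\rho$. This proves (iii). By the description of the monodromy in \S\ref{s:local}, it also identifies $B_S(P^i)$ with $\cL_\rho^{i-\dim S}$ along all of $S$.

Finally, $A_S(P^i)\to B_S(P^i)$ is bijective. On an open set in which $S$ is closed, $P^i$ is therefore the direct sum of $B_S(P^i)[\dim S]$ and the intermediate extension of its restriction to the complement of $S$. Adding the abelian strata one at a time gives the decomposition over $U$.
\end{proof}

\section{The no-support theorem in every characteristic}\label{s:nab}

\begin{proposition}\label{p:nosupport}
Over a field $\F$, the sheaf $P^i$ is the intermediate extension of $P^i|_U$.
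\end{proposition}
\begin{proof}
The intermediate extension $\widetilde P^i$ is the right-hand side of Theorem \ref{t:main}(i). There is a filtration $P_1\subset P_2\subset P^i$ with $P_2/P_1=\widetilde P^i$ and with $P_1$ and $P^i/P_2$ supported off $U$. By Lemma \ref{l:detect} and Proposition \ref{p:morse}, it suffices to prove that, for every non-abelian $V$,
\begin{equation}\label{eq:count}
\sum_i\dim\Phi_V(\widetilde P^i)\ \ge\ \dim\hb(Z_V)=\prod_a\binom{N\rk U_a}{m_a}.
\end{equation}

Let $\rho$ list the sizes of the stable summands $V_1,\dots,V_k$ of $V$. The fiber $\gamma_\rho^{-1}(V)$ is the $\Aut(\rho)$-orbit of the smooth point $z=(V_1,\dots,V_k)$, whose stabilizer is $\Sigma_V$. Let $D$ be a small $\Sigma_V$-stable neighborhood of $z$. Near $V$, the local system $\cL_\rho$ is associated with the $\Sigma_V$-cover given by $\gamma_\rho|_D$ and with the $\Sigma_V$-module $L_\rho$.

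The group $\Sigma_V$ permutes the basis $w_\rho x^a$ up to sign. Each free orbit of exponents $a$ spans a direct summand isomorphic to the regular representation. Since $\gamma_\rho$ is finite and $D$ is smooth, such an orbit contributes a local direct summand $\gamma_{\rho*}\F_D[\dim D]$ to some $\widetilde P^i$. The number of free orbits is the right-hand side of \eqref{eq:count}.

It remains to see that $\Phi_V$ is nonzero on such a summand. The direct sum of local universal bundles gives a map $D\to[E/G]$. Near $z$ it lifts to $\sigma\colon(D,z)\to(E,0)$, and we may take the derivative of $\sigma$ to be the inclusion of $\bigoplus_i\Ext^1(V_i,V_i)=E^T$. The form $q$ is nondegenerate on $E^T$. Hence $f\circ\gamma_\rho=q\circ\sigma$ has a nondegenerate critical point at $z$, and $\Phi_V$ of the summand has dimension one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}(i)]
Fields have just been treated. Otherwise, let $\varpi\in\Lambda$ be prime and let $\F=\Lambda/\varpi$. The modules $\Phi_V(P^i)$ are free, so by Lemma \ref{l:detect} multiplication by $\varpi$ on $P^i$ has zero kernel. Thus all the complexes $P^i\otimes^L\F$ are perverse, and they are the sheaves $\pH^i(R\pi_*\F)$. By Proposition \ref{p:nosupport} and Lemma \ref{l:reduce}, $P^i$ is the intermediate extension of $P^i|_U$. Proposition \ref{p:abelian} now gives the decomposition.

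Let $R_\rho$ be the reduction of the summand indexed by $\rho$. It is a direct summand of $\pH^i(R\pi_*\F)$, so it is a sum of IC-sheaves with supports among the $\overline M_\mu$. Its component with support $\overline M_\rho$ already has the full rank of $\cL_\rho^{i-\dim M_\rho}$. As this holds for every $\rho$, there are no other components.
\end{proof}

\begin{corollary}\label{c:stack}
Parts (i) and (iii) of Theorem \ref{t:main} hold for $\nu\colon\fM\to\M$, with $\hb(F_V)$ replaced by $\Lambda[x_1,\dots,x_k]$ and with $L_\rho=w_\rho\Lambda[x_1,\dots,x_k]$.
\end{corollary}
\begin{proof}
By \S\ref{s:fibers}, $\cP$ is open in a vector bundle over $\fM$, with complement of codimension at least $N$. So the cone of $R\nu_*\Lambda\to R\pi_*\Lambda$ lies in degrees $\ge2N-1$, both ordinary and perverse. Let $N$ tend to infinity.
\end{proof}

The summands indexed by a partition with $k$ parts begin in perverse degree $\dim M_\rho+2d(\rho)=\delta+k-1$. The lowest perverse truncation is therefore a morphism
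\begin{equation}\label{eq:unit}
u\colon I_\M\to R\nu_*\Lambda,
\end{equation}
which is the usual pullback over the stable locus.

\section{The splitting of the direct image}\label{s:split}

\subsection{Hall products}\label{s:hall}
Since $r_0$ and $d_0$ are coprime, there is a class $\kappa\in K(C)$ such that $\chi(W\otimes\kappa)$ is the size of $W$ for every object $W$.

Suppose that the parts of $\rho$ are invertible in $\Lambda$. Let $\mathfrak F$ be the smooth stack of filtrations $W=W_1\supset\dots\supset W_{k+1}=0$ with $W_i/W_{i+1}\in\fM_{n_i}$. It maps to $\prod\fM_{n_i}$. It is also projective over $\fM$, and has dimension $\dim\fM-d(\rho)$. Put
\[\xi_i=\tfrac1{n_i}\,c_1\bigl(R\Gamma(C,W_i/W_{i+1}\otimes\kappa)\bigr)\in H^2(\mathfrak F,\Lambda).\]

Let $I_\rho$ be the external product of the $I_{\M_{n_i}}$. Over a field this is the shifted IC-sheaf of $\prod\M_{n_i}$. The same holds over $\Lambda$, by Theorem \ref{t:main}(i) and Lemma \ref{l:reduce}. So $\gamma_{\rho*}I_\rho[\dim M_\rho]$ is the IC-sheaf of the regular representation of $\Aut(\rho)$.

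For a homogeneous polynomial $y$, we apply \eqref{eq:unit} in each factor, pull back to $\mathfrak F$, multiply by $y(\xi)$ and push forward to $\fM$. This defines
\[\theta_y\colon\gamma_{\rho*}I_\rho[-\deg(w_\rho y)]\to R\nu_*\Lambda .\]
At $V\in M_\rho$, the stalk of the source has a basis indexed by the points $(V_1,\dots,V_k)$ of $\gamma_\rho^{-1}(V)$. By Proposition \ref{p:model}, the part of $\mathfrak F$ near such a point is $[(E^T\oplus E^+)/T]\subset[E/T]$, and there $\xi_i=x_i$. Hence $\theta_y$ sends this basis vector to $w_\rho y$.

\begin{proposition}\label{p:hall}
If the parts of $\rho$ and $|\Aut(\rho)|$ are invertible in $\Lambda$, there is a morphism
\[\theta_\rho\colon\bigoplus_jIC(\overline M_\rho,\cL^j_\rho)[-j-\dim M_\rho]\to R\nu_*\Lambda\]
which induces, on perverse cohomology, the inclusion of the summands indexed by $\rho$. The same holds for $R\pi_*\Lambda$.
\end{proposition}
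\begin{proof}
Let $w_\rho y$ run through the monomial basis of $L_\rho$. Over $M_\rho$, the maps $\theta_y$ induce a surjection from a sum of regular representations onto $L_\rho$. Averaging gives an equivariant section. Take its intermediate extension and compose with the $\theta_y$, and in the second case also with $R\nu_*\Lambda\to R\pi_*\Lambda$.

The resulting map induces the inclusion of $\cL_\rho$ on cohomology sheaves over $M_\rho$. By the functoriality of \eqref{eq:factor}, its $\rho$-component on perverse cohomology is the identity. The other components vanish because the supports differ.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}(iv)}
If $n!$ is invertible, the sum of all the $\theta_\rho$ is an isomorphism on perverse cohomology, and hence an isomorphism.

Conversely, suppose that $R\pi_*\Lambda$ splits. Take $\rho=[1,\dots,1]$ and $V\in S=M_\rho$. By \eqref{eq:strict}, the map $\cH^j\iota^!\to\cH^j\iota^*$ is zero on the IC-sheaves with other supports. Its image for $R\pi_*\Lambda$ is therefore a direct summand of the local system $R^j\pi_*\Lambda|_S$. By (iii), we get a $\Sigma_n$-equivariant retraction
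\[\lambda\colon H^{2d(\rho)}(F_V,\Lambda)\to\Lambda w_\rho .\]
Here $w_\rho=\sv^b$, with $\sv=\prod_{i<j}(x_i-x_j)$ and $b=(g-1)r_0^2\ge1$. Expanding one Vandermonde factor gives
\[w_\rho=\sum_{\sigma\in\Sigma_n}\sgn(\sigma)^b\,\sigma(y),\qquad y=x_1^{n-1}x_2^{n-2}\cdots x_{n-1}\,\sv^{b-1}.\]
Applying $\lambda$, we obtain $w_\rho=n!\,\lambda(y)$. So $n!$ is invertible. \qed

\section{Global applications: duality and torsion}\label{s:global}

\begin{proof}[Proof of Theorem \ref{t:global}(i)]
By Theorem \ref{t:main}(i), the reduction of $IC(\M,\Z)$ modulo a prime $\ell$ is the self-dual sheaf $IC(\M,\F_\ell)$. Verdier duality commutes with reduction. By Lemma \ref{l:reduce}, the dual of $IC(\M,\Z)$ is thus the intermediate extension of $\Z[\delta]$ from the stable locus $\M^s$. The pairings follow from the universal coefficient theorem.
\end{proof}

\begin{lemma}\label{l:retract}
Multiplication by $n$ on $I_\M$ factors through $I_\M\xrightarrow{u}R\nu_*\Z\to R\pi_*\Z$.
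\end{lemma}
\begin{proof}
The dual of this composite is a morphism $R\pi_*\Z[2Nr-2]\to I_\M$, which over $\M^s$ is integration along the fibers. Let $\mathcal W$ be the universal bundle on $\cP\times C$, and let $\mathcal E=R\Gamma(C,\mathcal W\otimes\kappa)$. On a fiber $\PP^{Nr-1}$ with hyperplane class $h$, the class $\mathcal E$ restricts to $n[\mathcal O(1)]$. So $c_n(\mathcal E)^{Nr_0-1}c_{n-1}(\mathcal E)$ restricts to $nh^{Nr-1}$.

Inserting cup product with this class between the two morphisms gives an endomorphism of $I_\M$. It equals $n$ over $\M^s$, and hence everywhere.
\end{proof}

Write $\fM=[R/\mathrm{GL}_M]$ with $R$ open in a Quot scheme, and let $\bM=[R/\mathrm{PGL}_M]$. This smooth stack contains $\M^s$ as an open substack.

\begin{lemma}\label{l:range}
Let $n\ge2$ and $c_0=(g-1)r_0^2(n-1)$. Then $\Tors IH^j(\M,\Z)\cong\Tors H^j(\bM,\Z)$ for $j<2c_0$.
\end{lemma}
\begin{proof}
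The complement of $\M^s$ has codimension at least $c_0$ in $\bM$, and codimension $2c_0-1$ in $\M$. So the cohomology with supports in it vanishes below degree $2c_0$, for the constant sheaf on $\bM$ and, by \eqref{eq:strict}, for $I_\M$. This holds over $\Z$ and modulo every prime, so the groups in degree $2c_0$ are torsion-free. Hence, for $j<2c_0$, both $IH^j(\M,\Z)$ and $H^j(\bM,\Z)$ embed in $H^j(\M^s,\Z)$ with torsion-free cokernel.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:global}(ii)]
The torsion is killed by $n$, by Lemma \ref{l:retract} and Proposition \ref{p:free}.

For the lower bound we use the Brauer class, as in \cite{BBGN}. Let $n\ge2$. The obstruction to lifting to $\mathrm{GL}_M$ generates $H^3(B\mathrm{PGL}_M,\Z)=\Z/M$ and gives a torsion class on $\bM$. At a point $V_1^{\oplus n}$ with $V_1$ of size $1$, it restricts to the obstruction class on $B\mathrm{PGL}_n$, which has order $n$. If $(g,r)\ne(2,2)$, then $c_0\ge2$, and Lemma \ref{l:range} applies with $j=3$.

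If $g=r=n=2$, then $\M$ is the projectivization of a vector bundle over the Jacobian \cite{NR}, so there is no torsion.
\end{proof}

\begin{remark}\label{rem:limit}
For $d=0$, the trivial bundle and the map $W\mapsto\PP(W_p)$ make $B\mathrm{PGL}_r$ a retract of $\bM$. So $\Tors H^j(B\mathrm{PGL}_r,\Z)$ is a direct summand of $\Tors IH^j(\M,\Z)$ for $j<2(g-1)(r-1)$. We know of no calculation of these groups for general $r$. For prime $r$ they are known, and we use this next.
\end{remark}

\section{The case of prime rank}\label{s:prime}
Let $r=\ell$ be prime and $d=0$. Put $\Lambda=\Z_{(\ell)}$ and $b=g-1$, so that $\delta=b\ell^2+1$. By Theorem \ref{t:global}, we must show that the torsion of $IH^\bullet(\M,\Lambda)$ in degrees $\le\delta$ has Hilbert series $T(t)$. We will find a basis of $\Tors\hb(\bM)$, and then decide which classes come from $IH^\bullet(\M)$ by restricting them to sums of line bundles.

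\subsection{Leading terms}
Let $\overline G=\mathrm{PGL}_\ell$, with maximal torus $\overline T$, Weyl group $\Sigma=\Sigma_\ell$ and normalizer $\overline N=\overline T\rtimes\Sigma$. Put $\sS=\hb(B\overline T)=\Lambda[x_i-x_j]$. For a $\Sigma$-space $X$ there is a spectral sequence
\begin{equation}\label{eq:ss}
H^i_\Sigma(X,\sS^j)\Rightarrow H^{i+j}_{\overline N}(X).
\end{equation}
It gives an increasing filtration by $j$, which we call the \emph{level}. The \emph{leading term} of a class is its image in the graded piece of its level. A \emph{norm} is a corestriction from the trivial subgroup of $\Sigma$.

The torsion of $\hb(B\overline G,\Z)$ is an $\F_\ell$-vector space with Hilbert series
\begin{equation}\label{eq:vistoli}
\frac{t^3+t^{2\ell+2}}{(1-t^{2\ell+2})(1-t^{2\ell(\ell-1)})}.
\end{equation}
For odd $\ell$ this is due to Vistoli \cite[\S3]{V}. For $\ell=2$ it follows from $\hb(B\mathrm{SO}_3,\Z)=\Z[p_1,\beta]/(2\beta)$.

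Let $\beta$ and $\psi$ be nonzero torsion classes of degrees $3$ and $2\ell+2$, and let $\zeta=c_{\ell^2-\ell}(\mathfrak{sl}_\ell)$. For odd $\ell$, put
\[\varepsilon=\psi^{(\ell-1)/2},\qquad\Theta=\{\psi^e,\ \beta\psi^e:\ 0\le e<(\ell-1)/2\}.\]
For $\ell=2$, put $\varepsilon=\beta$ and $\Theta=\{1\}$. In both cases $\deg\varepsilon=\ell^2-1$, and the elements of $\Theta$ have smaller degree. Let $\sv\in\sS^{\ell(\ell-1)}$ be the Vandermonde product, and let $\se\in H^{\ell-1}(\Sigma,\sgn)$ be the Euler class of the real reduced permutation representation.

\begin{lemma}\label{l:tate}
The spectral sequence \eqref{eq:ss} degenerates. Up to units, the leading terms of $\zeta$ and $\varepsilon$ are $\sv^2$ and $\se\sv$. Each $\tau\in\Theta$ has level less than $\deg\sv$; denote its leading term also by $\tau$. Then the classes $\se^c\sv^a\tau$ with $a,c\ge0$ and $a+c\equiv m\bmod2$ form an $\F_\ell$-basis of $\hb(\Sigma,\sS\otimes\sgn^m)$ modulo norms.
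\end{lemma}
\begin{proof}
Let $\Sigma'\subset\Sigma$ be the cyclic Sylow $\ell$-subgroup, so that restriction to $\Sigma'$ is injective. Put $y_i=x_i-x_{i+1}$, with indices modulo $\ell$, and $\eta=y_1\cdots y_\ell$. The ring $\sS$ is the quotient of a polynomial ring $\Lambda[y]$ by $\sum y_i$, and $\Lambda[y]$ is the sum of $\Lambda[\eta]$ and a free $\Sigma'$-module. It follows that
\[\Lambda[\eta]\otimes(\sS^0\oplus\sS^2)\to\sS\]
is an isomorphism on the Tate cohomology of $\Sigma'$; for $\ell=2$ the map is itself bijective. It is injective modulo $\ell$. Its cokernel is thus a cohomologically trivial lattice in each degree, hence free over $\Lambda[\Sigma']$, and it splits off.

In the spectral sequence for $\Sigma'$, classes with coefficients in the free part survive, since they are corestrictions. The class $\eta$ survives, since it is an Euler class. The rows $j=0,2$ survive, since $\overline N\to\Sigma$ has a section. This proves degeneration.

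A nonzero torsion class on $B\overline G$ remains nonzero on $B\overline N$, because $\overline G/\overline N$ has Euler characteristic $1$. It vanishes on $B\overline T$, and also on $B\Sigma$, because $\Sigma$ lifts to $\mathrm{GL}_\ell$. So its leading term has $i,j>0$. For $\ell=2$, where $\sS=\Lambda[\sv]$, all the claims follow.

Let $\ell$ be odd, and let $z$ generate $H^2(\Sigma',\Lambda)$. The Tate cohomology of $\Sigma'$ in $\sS$ is free over $\F_\ell[z^{\pm1},\eta]$, on $1$ and a generator of $H^1(\Sigma',\sS^2)$. For degree reasons, and up to units, this generator is the leading term of $\beta$, and $z\eta$ is that of $\psi$. Up to units we also have $\se=z^{(\ell-1)/2}$ and $\sv=\eta^{(\ell-1)/2}$. For the last equality, evaluate modulo $\ell$ at $x_i=i$: norms from $\Sigma'$ vanish there, and $\sv$ does not.

The group $\F_\ell^\times$ normalizing $\Sigma'$ fixes the leading terms of $\beta$ and $\psi$, and acts faithfully on $z$. Taking the trivial and sign isotypic parts in nonnegative degrees gives the stated basis.
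\end{proof}

Identify $J=\M_1$ with $\mathrm U(1)^{2g}$ by holonomy. For $A\subset\{1,\dots,2g\}$, let $J_A$ be the subtorus on which the coordinates in $A$ equal $1$. Let $\alpha_A\in H^{|A|}(J)$ be its class, and let $s_A\in H^{\ell|A|}_\Sigma(J^\ell,\sgn^{|A|})$ be the class of $J_A^\ell$. The restriction of $s_A$ to the diagonal $J$ is $\pm\alpha_A\se^{|A|}$.

The cochain complex of $J^\ell$ is equivariantly quasi-isomorphic to $\hb(J)^{\otimes\ell}$, which is the sum of the lines $\Lambda\alpha_A^{\otimes\ell}$ and a projective module. So, modulo norms, $\hb_\Sigma(J^\ell,\sS)$ and $\hb_\Sigma(J,\sS)$ have the respective bases of \emph{monomials}
\begin{equation}\label{eq:mono}
s_A\se^c\sv^a\tau\quad(|A|+a+c\text{ even}),\qquad\qquad\alpha_A\se^c\sv^a\tau\quad(a+c\text{ even}).
\end{equation}
With coefficients in $\sv^b\sS$, the bases consist of the monomials with $a\ge b$. Call a monomial of the first kind \emph{good} if $|A|+c\le a$, and one of the second kind \emph{good} if $c\le a$. The others are \emph{bad}. Restriction to the diagonal sends distinct bad monomials to distinct bad monomials, up to sign.

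\subsection{The torsion of the stack}
Let $\mathcal B$ be the space of unitary connections of rank $\ell$ and degree $0$ modulo gauge transformations trivial at $p$. By \cite{AB}, its $\mathrm{PU}(\ell)$-equivariant cohomology is that of the stack of all bundles modulo scalars, in which $\bM$ is open. Holonomy gives an equivariant fibration $\mathcal B\to\mathrm U(\ell)^{2g}$ with homotopy fiber $\Omega\mathrm{SU}(\ell)$.

Let $\hat s_A\in H^{\ell^2|A|}(\bM)$ be the pullback of the equivariant class of the locus where the coordinates in $A$ equal $1$. Restrict it along the direct sum map $[J^\ell/\overline N]\to\bM$. We get $s_A$ times the $|A|$-th power of the Euler class of $\mathfrak u(\ell)/\mathfrak u(1)^\ell$. Hence, up to units,
\begin{equation}\label{eq:classes}
\hat s_A\zeta^a\varepsilon^c\tau\quad\text{has leading term}\quad s_A\se^c\sv^{|A|+2a+c}\tau .
\end{equation}
These leading terms are exactly the good monomials of the first kind.

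\begin{proposition}\label{p:stacktors}
The classes $\hat s_A\zeta^a\varepsilon^c\tau$ with $(c,\tau)\ne(0,1)$ form an $\F_\ell$-basis of $\Tors\hb(\bM)$.
\end{proposition}
\begin{proof}
The bundle $\PP(W_p)$ over $\bM$ maps to $\fM$, so torsion classes pull back to zero on it. Its fibers have Euler characteristic $\ell$, so the torsion is killed by $\ell$. The listed classes are independent by \eqref{eq:classes}, and their Hilbert series is $(1+t^{\ell^2})^{2g}$ times \eqref{eq:vistoli}.

Write $\operatorname{ex}$ for the Poincar\'e series over $\F_\ell$ minus the one over $\Q$. It remains to prove the coefficientwise bound
\[\operatorname{ex}(\bM)\le(1+t^{\ell^2})^{2g}\operatorname{ex}(B\overline G).\]
On an unstable Harder--Narasimhan stratum, the graded pieces have rank prime to $\ell$. Dividing by scalars therefore only removes a polynomial variable from the cohomology over $\Lambda$. As in \cite{AB}, these strata have no torsion and their Euler classes are not zero divisors. So $\operatorname{ex}(\bM)$ equals the equivariant excess of $\mathcal B$.

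Filter $\mathcal B$ by the function $\sum_i\operatorname{Re}\operatorname{tr}A_i$ on $\mathrm U(\ell)^{2g}$. This is a perfect Morse--Bott function whose critical manifolds are products of Grassmannians \cite{Fr}. Its isolated critical points have index polynomial $(1+t^{\ell^2})^{2g}$.

Over a critical manifold of positive dimension, the structure group reduces to a proper Levi subgroup. Its classifying space has torsion-free even cohomology over $\Lambda$, and so do Grassmannians and $\Omega\mathrm{SU}(\ell)$. These contributions have no excess. Over an isolated critical point, filter $\Omega\mathrm{SU}(\ell)$ by energy \cite{B}. The critical manifolds have even index, and they are the constant loop and flag varieties with proper Levi stabilizers. Only the constant loop contributes an excess, namely $\operatorname{ex}(B\overline G)$.

Over $\Q$, all the contributions add up to $P_t(B\overline G)P_t(\mathrm U(\ell))^{2g}P_t(\Omega\mathrm{SU}(\ell))$. This is the equivariant Poincar\'e series of $\mathcal B$ \cite[Theorem 2.15]{AB}. The Morse inequalities over $\F_\ell$ now give the bound.
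\end{proof}

Likewise, by Lemma \ref{l:tate} and \eqref{eq:vistoli}, the listed classes with $A=\emptyset$ form a basis of $\Tors\hb(B\overline G)$.

\subsection{The contribution of sums of line bundles}
Let $\bK$ be the direct image of $\Lambda$ under $\bM\to\M$. Let $Y=J^\ell/\Sigma\subset\M$, let $\gamma\colon J^\ell\to Y$ be the quotient map, and let $\Delta\cong J$ be the diagonal. Put $Y^\circ=Y\setminus\Delta$.

The complex $R\nu_*\Lambda$ is filtered with graded pieces $\bK[-2j]$, $j\ge0$. So the two complexes have the same lowest perverse cohomology, and \eqref{eq:unit} lifts to $I_\M\to\bK$. This holds in every rank.

Off $\Delta$, all multiplicities $m_a$ are invertible. The Leray--Hirsch theorem then gives $R\nu_*\Lambda\cong\bigoplus_j\bK[-2j]$ locally. Consequently Corollary \ref{c:stack} holds for $\bK$ off $\Delta$, with $L_\rho=w_\rho\Lambda[x_i-x_j]$.

Let $\cG$ be the sum of the corresponding shifted IC-sheaves on $\M$, over all $\rho$ other than $[\ell]$ and $[1,\dots,1]$. The construction of \S\ref{s:hall} applies to $\bM$ if we use polynomials in the differences $\xi_i-\xi_j$. So Proposition \ref{p:hall} gives a morphism $\cG\to\bK$ on $\M$. Define $\cQ$ by the triangle
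\begin{equation}\label{eq:triangle}
I_\M\oplus\cG\to\bK\to\cQ\xrightarrow{+1}.
\end{equation}
We record three properties. Below, $o$ is a point of $\Delta$, and $V$ is a nearby sum of distinct line bundles.

\smallskip\noindent\textbf{(a)} \emph{The group $\hb(\M,\cG)$ is torsion-free, and the stalk $\cG_o$ maps isomorphically onto $\cG_V^\Sigma$.}

By Lemma \ref{l:retract} in ranks less than $\ell$, the complex $\cG$ is a direct summand of a sum of shifted direct images of $\Lambda$ from the stacks $\prod\fM_{n_i}$. Such a direct image has torsion-free global cohomology. Its stalk at $o$ is $\Lambda[x]^{\prod\Sigma_{n_i}}$, and its stalk at $V$ is induced from the $\prod\Sigma_{n_i}$-module $\Lambda[x]$. Both properties pass to direct summands.

\smallskip\noindent\textbf{(b)} \emph{The complex $\cQ$ is supported on $Y$. On $Y^\circ$, the cohomology sheaves of $\bK$ and $\cQ$ are $(\gamma_*\sS)^\Sigma$ and $(\gamma_*\sv^b\sS)^\Sigma$. The map between them comes from an equivariant retraction $\sS\to\sv^b\sS$ with kernel $(I_\M)_V\oplus\cG_V$.}

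The stabilizers of $\Sigma$ off the diagonal have invertible order. So on $Y^\circ$ the complex $\bK$ agrees with the direct image from $[J^\ell/\overline N]$, as one sees on stalks. For the same reason, the perverse cohomology sheaves of $\cQ$ off $\Delta$, which are the IC-sheaves indexed by $[1,\dots,1]$, are the sheaves $(\gamma_*\sv^b\sS)^\Sigma$ shifted by $\dim Y$. The map $\bK_V\to\cQ_V$ is the identity on $\sv^b\sS$, by the functoriality of \eqref{eq:factor}.

\smallskip\noindent\textbf{(c)} \emph{Let $O$ be $Y$, a tubular neighborhood of $\Delta$ in $Y$, or a small neighborhood of $o$ in $Y$. Let $X$ be $J^\ell$, $J$, or a point, respectively. In degrees less than $\delta$, the graded group of $\hb(O\setminus\Delta,\cQ)$ for the truncation filtration is $\hb_\Sigma(X,\sv^b\sS)$. In degree $\delta$ it contains this group.}

In total degree at most $\delta$, the terms $H^i(O\setminus\Delta,\cH^j\cQ)$ have
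\[i\le\delta-\deg\sv^b=b\ell+1\le2g(\ell-1)-1.\]
The diagonal has real codimension $2g(\ell-1)$ in $J^\ell$. Removing it is therefore bijective on these terms in total degree less than $\delta$, and injective in degree $\delta$. The classes coming from $X$ survive, by (b) and the degeneration of \eqref{eq:ss}.

\smallskip
Thus we may speak of leading terms in $\hb(O\setminus\Delta,\cQ)$. By (b), a class of $\hb_{\overline N}(X)$ whose leading term has coefficients in $\sv^b\sS$ keeps that leading term. A class of level less than $\deg\sv^b$ maps to zero.

Every element of $\sS^\Sigma$ lifts to $\hb(B\overline G)$: norms lift by the transfer from $B\overline T$, and $\sv^{2a}$ lifts to $\pm\zeta^a$. Let $\Gamma\subset\hb(B\overline G)$ be spanned by lifts of a homogeneous basis of $(\sv^b\sS)^\Sigma$, together with the torsion classes $\zeta^a\varepsilon^c\tau$ for which $2a+c\ge b$.

\begin{lemma}\label{l:delta}
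Let $O$ be a tubular neighborhood of $\Delta$ in $Y$. In degrees $\le\delta$, we have $\hb(O,\cQ)=\hb(J)\otimes\Gamma$, and this group embeds in $\hb(O\setminus\Delta,\cQ)$. Its leading terms are exactly the combinations of norms and good monomials.
\end{lemma}
\begin{proof}
By construction and (c), $\hb(J)\otimes\Gamma$ embeds in $\hb(O\setminus\Delta,\cQ)$ in these degrees, with the stated leading terms. In the same way, $\Gamma$ embeds in $\cQ_o$. We show that $\Gamma^j\to\cQ_o^j$ is onto. Let $m=b(\ell^2-1)$ be the codimension of $\iota\colon\Delta\hookrightarrow\M$.

Suppose that $j<m$. By perversity and \eqref{eq:strict}, $\iota^!\bK$ lies in degrees $\ge m$ and $\iota^!(I_\M\oplus\cG)$ lies in degrees $>m$. So $\cH^j\iota^!\cQ=0$, and $\cQ^j_o$ embeds in the cohomology of a neighborhood of $o$ with $\Delta$ removed. A bad monomial has $c>a\ge b$, and so has degree greater than $m$. Hence $\Gamma^j$ maps onto that cohomology.

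Suppose that $j\ge m$. The stalks of $I_\M$ at $o$ and $V$ vanish in degrees $\ge m$, and $\cG_o\to\bK_o$ is injective by (a) and (b). So $\cQ_o^j=H^j(B\overline G)/\cG_o^j$, and in this degree $\sS^\Sigma=(\sv^b\sS)^\Sigma\oplus\cG_o$. The kernel of $H^j(B\overline G)\to\sS^\Sigma$ is the torsion. It lies in $\Gamma$, because
\[\deg(\zeta^a\varepsilon^c\tau)<(\ell^2-1)(2a+c+1).\]
This proves surjectivity.

Finally, restriction to $J\times B\overline G$ identifies $\bK|_\Delta$ with the constant complex $\hb(B\overline G)$. We obtain a morphism from the constant complex $\Gamma$ to $\cQ|_\Delta$, which is bijective on cohomology sheaves in degrees $\le\delta$. Since $\hb(O,\cQ)=\hb(\Delta,\cQ)$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{t:prime}}
Keep $O$ as in Lemma \ref{l:delta}. All monomials below have $a\ge b$.

\smallskip\noindent\emph{Step 1: $H^j(Y,\cQ)\to H^j(Y^\circ,\cQ)$ is injective for $j\le\delta$.}
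By the Mayer--Vietoris sequence and Lemma \ref{l:delta}, it suffices to show that $\hb(Y^\circ,\cQ)\oplus\hb(O,\cQ)$ maps onto $\hb(O\setminus\Delta,\cQ)$ in degrees less than $\delta$. We check this on leading terms. Norms and good monomials come from $O$. A bad monomial $\alpha_A\se^c\sv^a\tau$ with $|A|\le c$ comes from $s_A\se^{c-|A|}\sv^a\tau$. If $|A|>c>a\ge b$, its degree is at least $b+2+b(\ell-1)+b\ell(\ell-1)>\delta$, so it does not occur.

\smallskip\noindent\emph{Step 2: $H^j(\bM)\to H^j(Y,\cQ)$ is onto for $j<\delta$.}
Good monomials are leading terms of classes on $\bM$, by \eqref{eq:classes}. So are norms. Indeed, for $\rho=[1,\dots,1]$ and $y\in\sS$, the source of $\theta_y$ is the sheaf $\gamma_*\Lambda$ placed in degree $\deg(\sv^by)$. So $\theta_y$ factors through the truncation at this degree. By the stalk calculation in \S\ref{s:hall}, it sends $\alpha\in\hb(J^\ell)$ to a class whose term of this level is the norm of $\alpha\otimes\sv^by$.

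Take a class in $H^j(Y,\cQ)$ and consider its leading term on $Y^\circ$. After subtracting classes from $\bM$, we may assume that the term of this level is a combination of bad monomials. These have $c>0$, since $|A|>a\ge b$ would force degree greater than $\delta$; in particular they are killed by $\ell$. If the combination is nonzero, so is its restriction to $O\setminus\Delta$, which again consists of bad monomials. This contradicts Lemma \ref{l:delta}, because our class extends over $O$. So the level has dropped. By induction the class becomes zero on $Y^\circ$, and hence zero by Step 1.

\smallskip\noindent\emph{Step 3.}
By \eqref{eq:triangle} and Steps 1 and 2, the sequence
\[0\to IH^j(\M,\Lambda)\oplus H^j(\M,\cG)\to H^j(\bM)\to H^j(Y^\circ,\cQ)\]
is exact for $j\le\delta$. By (a), $\Tors IH^j(\M,\Lambda)$ is the kernel of the last map on $\Tors H^j(\bM)$.

Consider the basis of Proposition \ref{p:stacktors}. The classes with $|A|+2a+c<b$ have level less than $\deg\sv^b$, so they map to zero. The others have independent images, by \eqref{eq:classes} and (c). Hence the torsion in degrees $\le\delta$ has the basis
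\[\hat s_A\zeta^a\varepsilon^c\tau,\qquad|A|+2a+c\le g-2,\quad(c,\tau)\ne(0,1).\]
All of these classes have degree less than $\delta$. Since
\[\sum_{\tau\in\Theta}t^{\deg\tau}=(1+t^3)\frac{1-t^{\ell^2-1}}{1-t^{2\ell+2}},\]
summing over $c$ shows that their Hilbert series is $T(t)$. \qed

\begin{thebibliography}{99}
\bibitem{AB} M.~F. Atiyah and R.~Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.
\bibitem{BBGN} V.~Balaji, I.~Biswas, O.~Gabber and D.~S. Nagaraj, Brauer obstruction for a universal vector bundle, \emph{C. R. Math. Acad. Sci. Paris} 345 (2007), 265--268.
\bibitem{BBD} A.~Beilinson, J.~Bernstein and P.~Deligne, Faisceaux pervers, \emph{Ast\'erisque} 100 (1982).
\bibitem{B} R.~Bott, An application of the Morse theory to the topology of Lie-groups, \emph{Bull. Soc. Math. France} 84 (1956), 251--281.
\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u adurariu, Cohomology of symmetric stacks, arXiv:2502.04253.
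\bibitem{DM} B.~Davison and S.~Meinhardt, Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras, \emph{Invent. Math.} 221 (2020), 777--871.
\bibitem{ER} J.~Engel and M.~Reineke, Smooth models of quiver moduli, \emph{Math. Z.} 262 (2009), 817--848.
\bibitem{FST} C.~Felisetti, A.~Szenes and O.~Trapeznikova, Parabolic bundles and the intersection cohomology of moduli spaces of vector bundles on curves, arXiv preprint, 2025.
\bibitem{Fr} T.~Frankel, Critical submanifolds of the classical groups and Stiefel manifolds, in \emph{Differential and Combinatorial Topology}, Princeton Univ. Press, 1965, 37--53.
\bibitem{Fz} H.~Franzen, On cohomology rings of non-commutative Hilbert schemes and CoHa-modules, \emph{Math. Res. Lett.} 23 (2016).
\bibitem{GM} M.~Goresky and R.~MacPherson, Intersection homology II, \emph{Invent. Math.} 72 (1983), 77--129.
\bibitem{GS} M.~Goresky and P.~Siegel, Linking pairings on singular spaces, \emph{Comment. Math. Helv.} 58 (1983), 96--110.
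\bibitem{HK} L.~Hennecart and T.~Kinjo, The BPS decomposition theorem, arXiv:2509.21298.
\bibitem{JMW} D.~Juteau, C.~Mautner and G.~Williamson, Parity sheaves, \emph{J. Amer. Math. Soc.} 27 (2014), 1169--1212.
\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{Ki} Y.-H. Kiem, Intersection cohomology of quotients of nonsingular varieties, \emph{Invent. Math.} 155 (2004), 163--202.
\bibitem{K} F.~Kirwan, On the homology of compactifications of moduli spaces of vector bundles over a Riemann surface, \emph{Proc. London Math. Soc.} 53 (1986), 237--266.
\bibitem{L} Y.~Laszlo, Local structure of the moduli space of vector bundles over curves, \emph{Comment. Math. Helv.} 71 (1996), 373--401.
\bibitem{Me} S.~Meinhardt, Donaldson--Thomas invariants vs.\ intersection cohomology for categories of homological dimension one, arXiv:1512.03343.
\bibitem{MR} S.~Mozgovoy and M.~Reineke, Intersection cohomology of moduli spaces of vector bundles over curves, \emph{Moduli} 3 (2026), e9; arXiv:1512.04076.
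\bibitem{NR} M.~S. Narasimhan and S.~Ramanan, Moduli of vector bundles on a compact Riemann surface, \emph{Ann. of Math.} 89 (1969), 14--51.
\bibitem{V} A.~Vistoli, On the cohomology and the Chow ring of the classifying space of $\mathrm{PGL}_p$, \emph{J. Reine Angew. Math.} 610 (2007), 181--227.
\bibitem{W} G.~Williamson, On torsion in the intersection cohomology of Schubert varieties, \emph{J. Algebra} 475 (2017), 207--228.
\end{thebibliography}
\end{document}
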